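\documentclass{amsart}
\usepackage{amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{S^{n-1}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\HH}{\mathscr{H}^{n-1}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Second-order $\Gamma$-convergence for nonlocal phase transitions]{Second-order $\Gamma$-convergence and boundary energies for nonlocal phase transitions}
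\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $s\in[1/2,1)$, Savin and Valdinoci proved that the rescaled energy
$$\eps^{2s}\|u\|^2_{H^s(\Omega)}+\int_\Omega W(u)\,dx$$
$\Gamma$-converges to the classical perimeter. We compute the next term of the expansion in every dimension. It has relative size $\eps^{2s-1}$, or $1/|\log\eps|$ when $s=1/2$, and it is nonlocal: it is given by the finite part of the divergent fractional perimeter.

We also find the first-order $\Gamma$-limit when an exterior datum is prescribed, which was known only on an interval and under an additional constraint. Both results come from a sharp nonlocal substitute for the coarea argument of Modica and Mortola.
\end{abstract}
\maketitle

\section{Introduction and statement of the main results}

The energy $\int\eps^2|\nabla u|^2+W(u)\,dx$ of the gradient theory of phase transitions, once divided by $\eps$, $\Gamma$-converges to a multiple of the perimeter \cite{MM,Mo}. Savin and Valdinoci \cite{SV} replaced the gradient term by a Gagliardo seminorm of order $s$. They found that the limit is the fractional perimeter for $s\in(0,1/2)$, and the classical perimeter for $s\in[1/2,1)$. In the second range, which is the difficult one, the long-range interactions only affect the value of a constant.

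In this paper we show that these interactions reappear in the next term of the expansion. This gives the exact rate in the theorem of \cite{SV}, and a nonlocal criterion that selects among minimal interfaces. The same method gives the cost of a prescribed exterior datum.

We keep the setting of \cite{SV}. Throughout, $s\in[1/2,1)$, and $\Omega\subset\R^n$ is a bounded domain with complement $\CC\Omega$. We take $n\ge2$ unless stated otherwise. The potential satisfies
\begin{equation*}
W\in C^2([-1,1]),\quad W>0\mbox{ in }(-1,1),\quad W(\pm1)=W'(\pm1)=0,\quad W''(\pm1)>0.
\end{equation*}
The space $X$ consists of the measurable functions $u:\R^n\to[-1,1]$, with the convergence of $L^1_{\rm loc}(\R^n)$. We write $u_E:=\chi_E-\chi_{\CC E}$,
$$u(A,B):=\int_A\int_B\frac{|u(x)-u(y)|^2}{|x-y|^{n+2s}}\,dx\,dy,\qquad \alpha_\eps:=\eps^{2s-1},\qquad
\ell_\eps:=\begin{cases}|\log\eps|&\mbox{if }s=1/2,\\ 1&\mbox{if }s>1/2.\end{cases}$$
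The rescaled energy is
$$\FF_\eps(u):=\frac1{\ell_\eps}\left[\alpha_\eps\Big(\frac12u(\Omega,\Omega)+u(\Omega,\CC\Omega)\Big)+\frac1\eps\int_\Omega W(u)\,dx\right].$$
By \cite[Theorem 1.2]{SV}, if $\Omega$ is Lipschitz then $\FF_\eps$ $\Gamma$-converges to the functional equal to $c_\star\Per(E,\Omega)$ if $u|_\Omega=u_E$ for some $E\subseteq\Omega$, and to $+\infty$ otherwise. By \cite[Theorem 1.3]{SV}, sequences of bounded energy are precompact in $L^1(\Omega)$.

The constants in our results depend on the one-dimensional layer. By \cite[Theorem 2]{PSV}, after a dilation, there is a strictly increasing $\gamma\in C^2(\R)$, with $\gamma(\pm\infty)=\pm1$, such that
\begin{gather}
2\,{\rm P.V.}\int_{\R^n}\frac{\gamma(z+h_n)-\gamma(z)}{|h|^{n+2s}}\,dh=W'(\gamma(z)),\label{EL}\\
1-|\gamma(z)|\le C(1+|z|)^{-2s},\qquad \gamma'(z)\le C(1+|z|)^{-1-2s}.\label{decay}
\end{gather}
For a bounded monotone $\beta:\R\to\R$ we set
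$$\Delta_\beta(R):=\frac12\int_{\Sph}\int_\R|\beta(z+R\theta_n)-\beta(z)|^2\,dz\,d\theta.$$
Then
$$\Sigma(R):=\int_\R W(\gamma)\,dz+\int_0^R\Delta_\gamma(\rho)\,\rho^{-1-2s}\,d\rho$$
is the energy per unit area of $\gamma(x_n)$, counting only the interactions at distance less than $R$. Let $c_0:=4\omega_{n-1}$, where $\omega_{n-1}$ is the volume of the unit ball of $\R^{n-1}$. We define
$$\begin{array}{llll}
c_\star:=\Sigma(\infty),&\kappa_\star:=0,&\Xi(\delta):=\dfrac{c_0\,\delta^{1-2s}}{2s-1}&\mbox{if }s>1/2,\\[3mm]
c_\star:=c_0,&\kappa_\star:=\lim\limits_{R\to\infty}\big(\Sigma(R)-c_0\log R\big),&\Xi(\delta):=c_0\log\dfrac1\delta&\mbox{if }s=1/2.
\end{array}$$
This $c_\star$ is the constant of \cite{SV}; see \cite[Theorem 3]{PSV}. The fractional perimeter of a nontrivial set is infinite for $s\ge1/2$, and its \emph{finite part} is
\begin{equation}\label{R}
\RR(E):=\lim_{\delta\to0^+}\Bigg[\frac12\iint_{\substack{\Omega\times\Omega\\|x-y|>\delta}}\frac{|u_E(x)-u_E(y)|^2}{|x-y|^{n+2s}}\,dx\,dy-\Xi(\delta)\Per(E,\Omega)\Bigg].
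\end{equation}

A second-order $\Gamma$-limit, in the sense of \cite{AnB}, is finite only on the minimizers of the first-order one. To have nontrivial minimizers we add to the energy an arbitrary functional $\GG:X\to\R$ such that
\begin{equation}\label{G}
|\GG(u)-\GG(v)|\le\Lambda\|u-v\|_{L^1(\Omega)}\qquad\mbox{for some }\Lambda>0.
\end{equation}
This covers external fields, fidelity terms and, by penalization, mass constraints. Let
$$m:=\min_{E\subseteq\Omega}\big(c_\star\Per(E,\Omega)+\GG(u_E)\big),$$
and let $\MM$ be the family of the sets that attain this minimum. We define
\begin{align*}
\FF^{(2)}_\eps(u)&:=\frac{\ell_\eps}{\alpha_\eps}\big(\FF_\eps(u)+\GG(u)-m\big),\\
\FF^{(2)}(u)&:=\begin{cases}\RR(E)+\kappa_\star\Per(E,\Omega)+u(\Omega,\CC\Omega)&\mbox{if $u|_\Omega=u_E$ with $E\in\MM$,}\\ +\infty&\mbox{otherwise.}\end{cases}
\end{align*}
Our main result is the following.

\begin{thm}\label{TH1}
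Let $s\in[1/2,1)$, let $\Omega$ be of class $C^2$, and assume \eqref{G}. Then the limit in \eqref{R} exists and is finite for every $E\in\MM$, and $\FF_\eps^{(2)}$ $\Gamma$-converges to $\FF^{(2)}$. More precisely, for every $u\in X$:
\begin{itemize}
\item[(i)] if $u_\eps\in X$ converges to $u$ in $L^1(\Omega)$ and weakly$^*$ in $L^\infty(\CC\Omega)$, then
$$\FF^{(2)}(u)\le\liminf_{\eps\to0^+}\FF^{(2)}_\eps(u_\eps);$$
\item[(ii)] there exists $u_\eps$ converging to $u$ in $X$ such that
$$\FF^{(2)}(u)\ge\limsup_{\eps\to0^+}\FF^{(2)}_\eps(u_\eps).$$
\end{itemize}
\end{thm}

The sets in $\MM$ may be singular, may meet $\partial\Omega$, and need not be unique or nondegenerate. Notice also that $\FF^{(2)}$ does not involve $W$ when $s>1/2$, except through the family $\MM$.

\begin{corollary}\label{COR}
In the setting of Theorem~\ref{TH1}, let $\Pi_A(y):=\int_A|x-y|^{-n-2s}\,dx$ and
$$\overline\RR(E):=\RR(E)+\kappa_\star\Per(E,\Omega)+4\int_{\CC\Omega}\frac{\Pi_E\,\Pi_{\Omega\setminus E}}{\Pi_\Omega}\,dy.$$
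Then $\overline\RR$ is finite on $\MM$, and
\begin{equation}\label{exp}
\inf_X(\FF_\eps+\GG)=m+\frac{\alpha_\eps}{\ell_\eps}\Big(\min_\MM\overline\RR+o(1)\Big).
\end{equation}
If $u_\eps$ attains the infimum up to $o(\alpha_\eps/\ell_\eps)$, then every cluster point of $u_\eps$ in $L^1(\Omega)$ has the form $u_E$, where $E$ minimizes $\overline\RR$ in $\MM$.

The same holds, with $\GG=0$, if both minimum problems are subject to the constraint $\int_\Omega u=M$, for a given $M\in(-|\Omega|,|\Omega|)$.
\end{corollary}

The coefficient in \eqref{exp} does not vanish in general (Remark~\ref{sharp}), so the rate is optimal.

We turn to exterior data. For $s>1/2$ and $-1\le a\le b\le1$ we set
\begin{equation}\label{sigma}
\sigma(a,b)=\sigma(b,a):=\inf\left\{\int_0^\infty\Delta_\beta(\rho)\,\rho^{-1-2s}\,d\rho+\int_0^TW(\beta)\,dz\right\}.
\end{equation}
The infimum is over $T>0$ and nondecreasing Lipschitz functions $\beta$ with $\beta=a$ in $(-\infty,0]$ and $\beta=b$ in $[T,\infty)$. For $s=1/2$ we set $\sigma(a,b):=\omega_{n-1}(b-a)^2$.

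\begin{thm}\label{TH2}
Let $n\ge1$ and $s\in[1/2,1)$. Let $\Omega$ be a Lipschitz domain and $g\in X$ a Lipschitz function. Then the restriction of $\FF_\eps$ to $\{u\in X:u=g\mbox{ in }\CC\Omega\}$ $\Gamma$-converges, with respect to $L^1(\Omega)$, to
$$c_\star\Per(E,\Omega)+\int_{\partial\Omega}\sigma(\tr u,g)\,d\HH$$
if $u|_\Omega=u_E$ with $\Per(E,\Omega)<\infty$, and to $+\infty$ otherwise. Here $\tr u$ is the trace of $u|_\Omega$.
\end{thm}

The closest earlier work is that of Dipierro, Patrizi, Valdinoci and Vaughan \cite{DPVV}. For $s\ge1/2$ they obtain a first-order limit with a boundary term when $\Omega$ is an interval, $|g|<1$ on $\partial\Omega$, and the competitors stay on one side of the boundary value near each endpoint. They leave open the case $n\ge2$, the removal of this constraint, and the higher-order expansion. Theorem~\ref{TH2} settles the first two questions. Theorem~\ref{TH1} gives the higher-order expansion in the setting of \cite{SV}, where the exterior values are free. We do not obtain the second-order term with a prescribed datum, where the boundary layer and the interface interact. Nor do we treat $s<1/2$, for which we refer to \cite{DPVV,DVV}.

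First-order results for other kernels and seminorms can be found in \cite{AB2,Cal,He,BP}, and the energy of the layer is studied as a function of $s$ in \cite{CGG}. For the local energy, second-order expansions are in \cite{DFL,LM} and Dirichlet conditions in \cite{ORS}. Renormalized energies of the kind that we find for $s=1/2$ are known for boundary vortices, where the singularities are points \cite{IK}. Renormalized nonlocal perimeters also arise in sharp interface models \cite{MuS,CN,DPPP}.

The main difficulty in Theorem~\ref{TH1} is that the perimeter must be bounded by the energy with an error $o(\eps^{2s-1})$, for $s$ arbitrarily close to $1$. Blow-up arguments give no rate, and the classical coarea argument does not apply to nonlocal energies. We write the energy as a superposition of elementary energies, indexed by two levels of $u$ and by the width of a Gaussian. Each of them controls a perimeter, with no loss for the planar layer.

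This combines two known ideas. The use of pairs of level sets, with multipliers taken from the optimal profile, goes back to Alberti and Bellettini \cite{AB1}. The control of the perimeter of a smoothed set by a Gaussian interaction is due to Kothari, Nayyeri, O'Donnell and Wu \cite{KNOW} and, with the sharp constant, to Neeman \cite{Ne}, who used the gradient bound of Bakry and Ledoux \cite{BL}. Lemma~\ref{pair} extends Neeman's argument to two sets separated by a penalized gap.

Section~\ref{S2} contains these inequalities. We prove Theorem~\ref{TH2} in Section~\ref{S3}, and Theorem~\ref{TH1} and Corollary~\ref{COR} in Section~\ref{S4}.

We will use the notation
$$d_\Omega(x):=\dist(x,\CC\Omega),\qquad\Omega_\rho:=\{d_\Omega>\rho\},\qquad V^\rho:=\{x:\dist(x,V)<\rho\}.$$
Constants $C$ and $c$ never depend on $\eps$, nor on the cutoff parameter $\delta$.

\section{A nonlocal coarea inequality}\label{S2}

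Let $\varphi$ and $\Phi$ be the density and the distribution function of the standard Gaussian on $\R$, and let $I:=\varphi\circ\Phi^{-1}$. We recall the elementary bounds
\begin{equation}\label{mills}
c\lambda\le I(\lambda)\le(1+y)\lambda\qquad\mbox{if $\lambda=\Phi(-y)$ and $y\ge0$.}
\end{equation}
Let $p_r(h):=(2\pi r^2)^{-n/2}e^{-|h|^2/2r^2}$, $P_rf:=p_r*f$ and $L_r(A,B):=\int_AP_r\chi_B$. Then
\begin{equation*}
|h|^{-n-2s}=\int_0^\infty p_r(h)\,d\mu(r),\qquad d\mu(r):=\frac{c_{n,s}\,dr}{r^{1+2s}},\qquad c_{n,s}:=\frac{2^{1-s}\pi^{n/2}}{\Gamma(s+n/2)}.
\end{equation*}
For $\zeta\ge0$ we set
$$\psi_r(\zeta):=\frac12\int_{\R^n}p_r(h)\,(|h_n|-\zeta)_+\,dh=r\varphi(\zeta/r)-\zeta\,\Phi(-\zeta/r).$$
This function is convex and $\psi_r'(\zeta)=-\Phi(-\zeta/r)$. Hence
\begin{equation}\label{leg}
\psi_r(\zeta')+\lambda\zeta'\ge\psi_r(\zeta)+\lambda\zeta=rI(\lambda)\qquad\mbox{if $\lambda=\Phi(-\zeta/r)$ and $\zeta'\ge0$.}
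\end{equation}

\subsection{Splitting the energy}
For $a<b$, the area of $\{(\tau,t):a<\tau<t<b\}$ is $(b-a)^2/2$. Therefore, for $u\in X$ and an open set $V$,
\begin{equation}\label{cake}
\frac12u(V,V)=2\iint_{-1<\tau<t<1}\int_0^\infty L_r\big(\{u>t\}\cap V,\{u\le\tau\}\cap V\big)\,d\mu(r)\,d\tau\,dt.
\end{equation}
In the same way, if $\beta$ increases from $a$ to $b$ and $\zeta_\beta(\tau,t):=|\{\tau<\beta<t\}|$, then
\begin{gather}
\Delta_\beta(R)=\int_{\Sph}\iint_{a<\tau<t<b}\big(R|\theta_n|-\zeta_\beta\big)_+\,d\tau\,dt\,d\theta,\label{Delta}\\
\int_0^\infty\Delta_\beta(\rho)\,\rho^{-1-2s}\,d\rho=2\iint_{a<\tau<t<b}\int_0^\infty\psi_r(\zeta_\beta)\,d\mu\,d\tau\,dt.\label{Delta2}
\end{gather}
By \eqref{decay},
\begin{equation}\label{zeta}
c\,(t-\tau)\le\zeta_\gamma(\tau,t)\le\frac C{1+\tau}+\frac C{1-t}.
\end{equation}
Since $\int_{\Sph}|\theta_n|\,d\theta=2\omega_{n-1}$, it follows from \eqref{Delta} that $\Delta_\gamma(R)\le CR^2$ and
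\begin{equation}\label{Dlim}
0\le c_0R-\Delta_\gamma(R)\le C\log(2+R).
\end{equation}
Thus $c_\star$ and $\kappa_\star$ are well defined and, for fixed $\delta>0$,
\begin{equation}\label{Sig}
\Sigma(\delta/\eps)=c_\star\ell_\eps+\alpha_\eps\big(\kappa_\star-\Xi(\delta)\big)+o(\alpha_\eps).
\end{equation}

The potential can be distributed over the same parameters $(\tau,t,r)$.

\begin{lemma}\label{split}
For every $y\in(-1,1)$,
$$W(y)=2\iint_{-1<\tau<y<t<1}\int_0^\infty\Phi\big(-\zeta_\gamma(\tau,t)/r\big)\,d\mu(r)\,d\tau\,dt.$$
\end{lemma}

\begin{proof}
Let $W_r(y):=\iint_{\tau<y<t}\Phi(-\zeta_\gamma/r)\,d\tau\,dt$. For $y=\gamma(z)$,
\begin{align*}
W_r'(y)&=\int_y^1\Phi\big(-\zeta_\gamma(y,t)/r\big)\,dt-\int_{-1}^y\Phi\big(-\zeta_\gamma(\tau,y)/r\big)\,d\tau\\
&=\int_{\R^n}\big(\gamma(z+h_n)-\gamma(z)\big)\,p_r(h)\,dh.
\end{align*}
This is $O(\min\{r^2,1\})$ locally uniformly in $y$, so \eqref{EL} gives $2\int W_r'\,d\mu=W'$. By \eqref{zeta}, $\int W_r(y)\,d\mu\le C\iint_{\tau<y<t}(t-\tau)^{-2s}\,d\tau\,dt$, which is finite and tends to $0$ as $y\to-1$. The claim follows by integration.
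\end{proof}

\subsection{The elementary energies}
For disjoint subsets $A,B$ of a bounded open set $V$ we set
$$e_{r,\lambda}(A,B):=L_r(A,B)+\lambda\,|V\setminus(A\cup B)|.$$
By \eqref{leg}, two half-spaces at the optimal distance have energy $rI(\lambda)$ per unit area. So the constant in the first inequality below is sharp.

\begin{lemma}\label{pair}
Let $r>0$ and $\lambda\in(0,1/2]$. Let $U\subseteq V$ be open, and set $\bar e:=e_{r,\lambda}(A,B)+\lambda L_r(U,\CC V)$. Then there is $f\in C^1(\R^n,[0,1])$ such that
$$rI(\lambda)\int_U|\nabla f|\,dx\le\bar e\qquad\mbox{and}\qquad\lambda\int_U|f-\chi_B|\,dx\le C\bar e,$$
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
We may assume $|B|>0$. Let $v:=P_r\chi_B$ and $\varpi(y):=\min\{(1-\lambda)y,\lambda(1-y)\}$. Since $L_r(A,B)=\int_Av$,
\begin{equation}\label{p1}
e_{r,\lambda}(A,B)\ge\int_{V\setminus B}\min\{v,\lambda\}\,dx.
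\end{equation}
The symmetry of $L_r$ gives $\int_{V\setminus B}v=\int_B(P_r\chi_V-v)$. Moreover, $\min\{v,\lambda\}-\lambda v=\varpi(v)$. Hence
$$e_{r,\lambda}(A,B)\ge\int_{V\setminus B}\varpi(v)\,dx+\lambda\int_B(P_r\chi_V-v)\,dx.$$
Both integrands are nonnegative, and $\lambda(P_r\chi_V-v)\ge\varpi(v)-\lambda P_r\chi_{\CC V}$. Restricting the integrals to $U$, we obtain
\begin{equation}\label{p2}
\int_U\varpi(v)\,dx\le\bar e.
\end{equation}
For a unit vector $\nu$ we have $\partial_\nu v(x)=r^{-2}\int\chi_B(x+h)\,(h\cdot\nu)\,p_r(h)\,dh$. Among the sets of Gaussian measure $v(x)$, this integral is largest for a half-space. Therefore $r|\nabla v|\le I(v)$. We define
$$f:=\Theta(v),\qquad\Theta(y):=\frac1{I(\lambda)}\int_0^y\frac{\varpi(y')}{I(y')}\,dy'.$$
With $z_0:=\Phi^{-1}(\lambda)$, the substitution $y'=\Phi(z)$ gives
$$I(\lambda)\Theta(1)=(1-\lambda)\int_{-\infty}^{z_0}\Phi+\lambda\int_{z_0}^\infty(1-\Phi)=\varphi(z_0)=I(\lambda).$$
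So $0\le f\le1$. Also $rI(\lambda)|\nabla f|\le\varpi(v)$, and the first inequality follows from \eqref{p2}.

By \eqref{mills} and the symmetry of $I$, we have $\lambda\Theta(y)\le C\min\{y,\lambda\}$ and $1-\Theta(y)\le C(1-y)$. The first bound and \eqref{p1} control $\lambda\int_{U\setminus B}f$. The second one gives
$$\lambda\int_{U\cap B}(1-f)\le C\lambda\int_{V\setminus B}v+C\lambda L_r(U,\CC V)\le C\bar e,$$
where we used \eqref{p1} and $\lambda v\le\min\{v,\lambda\}$.
\end{proof}

\subsection{A converse inequality}
The next estimate will be used for all the recovery sequences.

\begin{lemma}\label{crofton}
Let $\beta$ be a Lipschitz function with $0\le\beta'(z)\le C(1+|z|)^{-2}$, and set
$$w_R(z):=\int_{\Sph}\iint_{z_1<z<z_2}\Big(\frac{R|\theta_n|}{z_2-z_1}-1\Big)_+\beta'(z_1)\,\beta'(z_2)\,dz_1\,dz_2\,d\theta.$$
Then
\begin{equation}\label{wR}
\int_\R w_R\,dz=\Delta_\beta(R)\qquad\mbox{and}\qquad w_R(z)\le CR\min\{R,1\}(1+|z|)^{-2}.
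\end{equation}
If $q$ is locally Lipschitz in an open set $V$, with $|\nabla q|\le1$, and $u=\beta(q/\eps)$, then
\begin{equation}\label{cro}
\frac12\int_{\Sph}\int_{\{x\,:\,[x,x+\rho\theta]\subset V\}}|u(x+\rho\theta)-u(x)|^2\,dx\,d\theta\le\int_Vw_{\rho/\eps}(q/\eps)\,dx.
\end{equation}
\end{lemma}

\begin{proof}
The identity in \eqref{wR} is \eqref{Delta}. The bound for $R\le1$ follows from $\iint_{z_1<z<z_2<z_1+R}(z_2-z_1)^{-1}=R$. For $R>1$ we use
$$\iint_{z_1<z<z_2}\frac{dz_1\,dz_2}{(1+|z_1|)^2(1+|z_2|)^2(z_2-z_1)}\le\frac C{(1+|z|)^2}.$$
This is clear for $|z|\le1$. For $z>1$ one treats $z_1<z/2$ and $z_1>z/2$ separately, and $z<-1$ is symmetric.

To prove \eqref{cro} we may take $\eps=1$, by scaling. Fix $h=\rho\theta$ and $z_1<z_2$, and consider $Q(y):=q(x_0+yh)$ along a line. Suppose that $Q$ is defined on $[y,y+1]$, with $Q(y)<z_1$ and $Q(y+1)>z_2$. Then $[y,y+1]$ contains an interval $J$ on which $Q$ goes from $z_1$ to $z_2$ while staying between these values. Different intervals of this kind have disjoint interiors. For each $J$, the measure of the corresponding set of $y$ is at most
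$$(1-|J|)_+=\left(\int_J\Big(\frac{Q'}{z_2-z_1}-1\Big)\right)_+\le\int_J\Big(\frac{Q'}{z_2-z_1}-1\Big)_+.$$
We argue in the same way for downward crossings, and integrate over the lines. The set of $x$ such that $[x,x+h]\subset V$ and $[z_1,z_2]$ lies strictly between $q(x)$ and $q(x+h)$ then has measure at most
$$\int_{V\cap\{z_1<q<z_2\}}\Big(\frac{|h\cdot\nabla q|}{z_2-z_1}-1\Big)_+dx.$$
Now we multiply by $\beta'(z_1)\beta'(z_2)$ and integrate in $z_1<z_2$ and in $\theta$. Since $|\nabla q|\le1$, this gives \eqref{cro}.
\end{proof}

\section{Proof of Theorem~\ref{TH2}}\label{S3}

\subsection{The surface tensions}
When $s=1/2$, it is clear that $\sigma$ is continuous and $\sigma(-1,1)=c_\star$.

\begin{lemma}\label{dual}
Let $s>1/2$. Then $\sigma$ is continuous and $\sigma(-1,1)=c_\star$. If $-1<a<b<1$, there is a measurable function $\lambda(\tau,t,r)\in(0,1/2]$ such that
\begin{gather}
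2\iint_{a<\tau<y<t<b}\int_0^\infty\lambda\,d\mu\,d\tau\,dt\le W(y)\qquad\mbox{for every }y\in(a,b),\label{d1}\\
2\iint_{a<\tau<t<b}\int_0^\infty rI(\lambda)\,d\mu\,d\tau\,dt=\sigma(a,b).\label{d2}
\end{gather}
\end{lemma}

\begin{proof}
For a Radon measure $\pi\ge0$ on $(a,b)$ let
$$\mathfrak e_{a,b}(\pi):=2\iint_{a<\tau<t<b}\int_0^\infty\psi_r\big(\pi((\tau,t))\big)\,d\mu\,d\tau\,dt+\int W\,d\pi,$$
and let $\tilde\sigma(a,b)$ be the infimum of $\mathfrak e_{a,b}$. By homogeneity, the inner integral is a constant multiple of $\pi((\tau,t))^{1-2s}$. Taking for $\pi$ the image of the Lebesgue measure under $\beta$, we see from \eqref{Delta2} that $\tilde\sigma\le\sigma$.

Let $a\le a'\le b'\le b$. By restriction, $\tilde\sigma(a',b')\le\tilde\sigma(a,b)$. Conversely, given $\pi'$ on $(a',b')$ and $\eta>0$, the measure $\pi:=\pi'+\eta\,dt$ on $(a,b)$ satisfies
$$\mathfrak e_{a,b}(\pi)\le\mathfrak e_{a',b'}(\pi')+C\eta+C\eta^{1-2s}(a'-a+b-b').$$
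Thus $\tilde\sigma$ is continuous. If $\pi'$ is the restriction of an almost optimal measure to $(a',b')\subset\subset(a,b)$, then $\pi$ is finite and $\pi\ge\eta\,dt$. The generalized inverse of $t\mapsto\pi((a,t))$ is then admissible in \eqref{sigma} and has energy $\mathfrak e_{a,b}(\pi)$. Letting $(a',b')$ increase to $(a,b)$ and then $\eta\to0$, we get $\sigma=\tilde\sigma$.

By Lemma~\ref{split} and \eqref{leg}, the minimum of $\mathfrak e_{-1,1}$ is attained by the measure associated with $\gamma$. Hence $\sigma(-1,1)=\Sigma(\infty)=c_\star$.

If $-1<a<b<1$, then $W\ge c>0$ in $[a,b]$, so minimizing sequences have bounded mass. By weak$^*$ compactness and Fatou's Lemma, $\mathfrak e_{a,b}$ has a minimizer $\pi$. Let $\zeta:=\pi((\tau,t))$ and $\lambda:=\Phi(-\zeta/r)$. We add to $\pi$ a small multiple of the Dirac mass at $y$ and differentiate, using the convexity of $\psi_r$ and monotone convergence. This gives \eqref{d1}. Differentiating $\kappa\mapsto\mathfrak e_{a,b}(\kappa\pi)$ at $\kappa=1$ gives $\int W\,d\pi=2\iint\!\int\lambda\zeta\,d\mu\,d\tau\,dt$. Together with \eqref{leg}, this proves \eqref{d2}.
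\end{proof}

\subsection{Bounding the energy from below}

\begin{prop}\label{first}
Let $V$ be a bounded open set and $-1<a<b<1$. Let $u_\eps\in X$ converge in $L^1(V)$ to a function $u$ such that $u\notin[a,b]$ almost everywhere. Set $\hat u_\eps:=\max\{a,\min\{u_\eps,b\}\}$. Then
$$\liminf_{\eps\to0^+}\frac1{\ell_\eps}\left[\frac{\alpha_\eps}2\hat u_\eps(V,V)+\frac1\eps\int_{V\cap\{a<u_\eps<b\}}W(u_\eps)\right]\ge\sigma(a,b)\Per(\{u>b\},V).$$
\end{prop}

\begin{proof}
For $a<\tau<t<b$, let $A_\eps:=\{u_\eps>t\}\cap V$ and $B_\eps:=\{u_\eps\le\tau\}\cap V$. We claim that, if $r_\eps\to0$ and $\lambda\in(0,1/2]$ is fixed, then
\begin{equation}\label{claim}
\liminf_{\eps\to0^+}\frac{e_{r_\eps,\lambda}(A_\eps,B_\eps)}{r_\eps}\ge I(\lambda)\Per(\{u>b\},V).
\end{equation}
Indeed, take $U\subset\subset V$, so that $L_r(U,\CC V)=o(r)$. Along a sequence on which the quotient is bounded, the functions given by Lemma~\ref{pair} converge to $\chi_{\{u<a\}}$ in $L^1(U)$. So \eqref{claim} follows from the lower semicontinuity of the total variation, letting $U$ increase to $V$.

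Let $s>1/2$ and take $\lambda$ from Lemma~\ref{dual}. We use \eqref{cake} for $\hat u_\eps$, with $r$ replaced by $\eps r$, and \eqref{d1}. The expression in square brackets is then at least
$$2\iint_{a<\tau<t<b}\int_0^\infty\frac{e_{\eps r,\lambda(\tau,t,r)}(A_\eps,B_\eps)}\eps\,d\mu(r)\,d\tau\,dt.$$
We conclude by Fatou's Lemma, \eqref{claim} and \eqref{d2}.

If $s=1/2$ we keep only the scales $N\eps<r<1$, with $\lambda=1/2$. This uses an amount of potential at most $C/(N\eps)$, which is less than $\min_{[a,b]}W/\eps$ if $N$ is large. After the substitution $r=\eps^\theta$, the expression in square brackets, divided by $|\log\eps|$, is at least
$$2c_{n,1/2}\iint_{a<\tau<t<b}\int_0^{1-\log N/|\log\eps|}\frac{e_{\eps^\theta,1/2}(A_\eps,B_\eps)}{\eps^\theta}\,d\theta\,d\tau\,dt.$$
We conclude as before, since $c_{n,1/2}\,I(1/2)=\omega_{n-1}$.
\end{proof}

We associate to $u_\eps$ the energy measure
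$$\nu_\eps(V):=\frac1{\ell_\eps}\left[\frac{\alpha_\eps}2\Big(u_\eps(V\cap\Omega,\R^n)+u_\eps(V\setminus\Omega,\Omega)\Big)+\frac1\eps\int_{V\cap\Omega}W(u_\eps)\right],$$
whose total mass is $\FF_\eps(u_\eps)$.

\begin{proof}[Proof of the $\liminf$ inequality in Theorem~\ref{TH2}]
We may assume that $\FF_\eps(u_\eps)$ has a finite limit and that $\nu_\eps\rightharpoonup\nu$. Then $\int_\Omega W(u_\eps)\to0$, so $u|_\Omega=u_E$ for some $E\subseteq\Omega$. Applying Proposition~\ref{first} in sets $V\subset\subset\Omega$, with $a\to-1$ and $b\to1$, we get $\nu(\Omega)\ge c_\star\Per(E,\Omega)$.

Now let $V$ be a small ball centered at $x_0\in\partial\Omega$, in which $|g-g(x_0)|<\eta$. We apply Proposition~\ref{first} twice, with $[a,b]$ contained in $(g(x_0)+\eta,1)$ and in $(-1,g(x_0)-\eta)$, omitting an interval if it is empty. In both cases $\hat u_\eps$ is constant in $V\setminus\Omega$, so only terms that appear in $\nu_\eps(V)$ are involved. The two ranges are disjoint, hence the two energies add up to at most $\nu_\eps(V)$. The perimeters obtained are
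\begin{align*}
\Per(E,V)&\ge\HH(V\cap\partial\Omega\cap\{\tr u=1\}),\\
\Per(\Omega\setminus E,V)&\ge\HH(V\cap\partial\Omega\cap\{\tr u=-1\}).
\end{align*}
By the uniform continuity of $\sigma$,
$$\nu(\overline V)\ge\int_{V\cap\partial\Omega}\big(\sigma(\tr u,g)-o(1)\big)\,d\HH$$
as the radius tends to $0$. Differentiation of measures gives $\nu(\partial\Omega)\ge\int_{\partial\Omega}\sigma(\tr u,g)\,d\HH$.
\end{proof}

\subsection{Bounding the energy from above}

\begin{proof}[Proof of the $\limsup$ inequality in Theorem~\ref{TH2}]
A set of finite perimeter in $\Omega$ can be approximated, in $L^1(\Omega)$ and in perimeter, by bounded smooth open sets $A$ with $\HH(\partial A\cap\partial\Omega)=0$; see \cite{Mo} and \cite[Section 4]{SV}. Along such an approximation the traces converge in $L^1(\partial\Omega)$ \cite[Theorem 3.88]{AFP}. So we may assume that $E=A\cap\Omega$. Let $d$ be the signed distance from $\partial A$, positive in $A$.

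\smallskip
\emph{Step 1: the construction.} Call \emph{transition} a nondecreasing Lipschitz function $\vartheta$ equal to $0$ in $(-\infty,0]$ and to $1$ in some $[T,\infty)$. For $a\in[-1,1]$ and $b=\pm1$, let $\mathfrak c(\vartheta;a,b)$ be the quantity in braces in \eqref{sigma} for the profile $a+(b-a)\vartheta$. If $s=1/2$, let $\mathfrak c(\vartheta;a,b):=\sigma(a,b)$.

Fix $\eta>0$. Since $\mathfrak c$ and $\sigma$ are continuous in $a$, there are finitely many transitions $\vartheta_j$ such that $\min_j\mathfrak c(\vartheta_j;a,b)<\sigma(a,b)+\eta$ for all $(a,b)$. We partition $\partial\Omega$ according to the best index $j$, and approximate this partition almost everywhere by Lipschitz partitions of unity $\{\chi_j\}$ on $\R^n$. In this way we find $\vartheta(x,z):=\sum_j\chi_j(x)\vartheta_j(z)$ such that
\begin{equation}\label{cost}
\int_{\partial\Omega}\mathfrak c\big(\vartheta(x,\cdot);g,\tr u\big)\,d\HH\le\int_{\partial\Omega}\big(\sigma(\tr u,g)+2\eta\big)\,d\HH.
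\end{equation}
We also take a transition $\vartheta_0$ with $\mathfrak c(\vartheta_0;-1,1)\le c_\star+\eta$, and a value of $T$ that works for all these transitions. We set
$$u_\eps(x):=g(x)+\vartheta\big(x,d_\Omega(x)/\eps\big)\Big(2\vartheta_0\big(d(x)/\eps\big)-1-g(x)\Big).$$
Then $u_\eps\in X$, $u_\eps=g$ in $\CC\Omega$, and $u_\eps\to u$ in $L^1(\Omega)$.

\smallskip
\emph{Step 2: two local estimates.} Let $(q,Y_q)$ be either $(d,\partial A)$ or $(d_\Omega,\partial\Omega)$. For small $z>0$ the level sets $\{q=z\}$ are locally Lipschitz graphs, uniformly in $z$, so they have bounded area. Also, $z^{-1}\chi_{\{0<q<z\}}\,dx$ converges weakly to $\HH$ restricted to $Y_q$, since the Minkowski content of a Lipschitz boundary is its area. By the coarea formula and the density of step functions in $L^1$,
\begin{equation}\label{mink}
\limsup_{\eps\to0^+}\frac1\eps\int_{K\cap\{0<q<\eps T\}}w(q/\eps)\,dx\le\HH(Y_q\cap K)\int_0^Tw\,dz
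\end{equation}
for every compact $K$ and bounded Borel $w\ge0$.

Let $V$ be a ball and $\beta=a+(b-a)\vartheta$, with $\vartheta$ a transition. We claim that $v_\eps:=\beta(q/\eps)$ satisfies
\begin{equation}\label{loc1}
\limsup_{\eps\to0^+}\frac1{\ell_\eps}\left[\frac{\alpha_\eps}2v_\eps(V,\R^n)+\frac1\eps\int_{V\cap\{0<q<\eps T\}}W(v_\eps)\right]\le\mathfrak c(\vartheta;a,b)\,\HH(Y_q\cap\overline V).
\end{equation}
The interactions at distance larger than a fixed $\delta$ contribute $O(\alpha_\eps/\ell_\eps)$. We apply Lemma~\ref{crofton} to $\beta$ or to $-\beta$. It bounds the contribution of the other interactions by
$$\frac1\eps\int_{V^\delta}w^\eps(q/\eps)\,dx,\qquad w^\eps:=\frac1{\ell_\eps}\int_0^{\delta/\eps}w_R\,R^{-1-2s}\,dR,$$
and $w^\eps$ vanishes outside $(0,T)$. If $s>1/2$ we replace $\delta/\eps$ by $\infty$. If $s=1/2$, then
$$w^\eps(z)\le2\omega_{n-1}\iint_{z_1<z<z_2}\frac{\beta'(z_1)\beta'(z_2)}{z_2-z_1}\,dz_1\,dz_2+\frac C{|\log\eps|},$$
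and the first term on the right has integral $\omega_{n-1}(b-a)^2$. In both cases \eqref{loc1} follows from \eqref{wR} and \eqref{mink}, letting $\delta\to0$.

Next, let $Y:=\partial\Omega\cup\partial A$, and let $N_\eps$ be the closed $\eps T$-neighborhood of $Y$. Suppose that $f_\eps$ are uniformly bounded, and Lipschitz near $\overline V$ with $|\nabla f_\eps|\le C+\kappa\eps^{-1}\chi_{N_\eps}$. Then
\begin{equation}\label{loc2}
\limsup_{\eps\to0^+}\frac{\alpha_\eps}{\ell_\eps}f_\eps(V,\R^n)\le C(\kappa+\kappa^2)\,\HH(Y\cap\overline V).
\end{equation}
Indeed, for $|h|<\delta$ we have $|f_\eps(x+h)-f_\eps(x)|^2\le C|h|^2+C\min\{Z,Z^2\}$, where $Z:=\kappa|h|\eps^{-1}\int_0^1\chi_{N_\eps}(x+th)\,dt$. Hence
$$\int_V|f_\eps(x+h)-f_\eps(x)|^2\,dx\le C|h|^2+C(\kappa+\kappa^2)\,|h|\min\Big\{\frac{|h|}\eps,1\Big\}\frac{|N_\eps\cap V^\delta|}\eps.$$
We integrate against $|h|^{-n-2s}$, and let $\eps\to0$ and then $\delta\to0$.

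\smallskip
\emph{Step 3: the limit measure.} Estimate \eqref{loc2} applies to $u_\eps$, and $W(u_\eps)=0$ in $\Omega\setminus N_\eps$. Also, $\nu_\eps(\CC\Omega^\delta)\to0$ for each $\delta>0$. So, along a sequence realizing the $\limsup$, the measures $\nu_\eps$ converge without loss of mass to a measure $\nu$. This measure is concentrated on $Y\cap\overline\Omega$ and has a bounded density with respect to $\HH$.

On $\partial A\cap\Omega$ the density is at most $c_\star+\eta$, by \eqref{loc1}. Let now $x_0\in\partial\Omega\setminus\partial A$ and $b:=\tr u(x_0)$. Near $x_0$ we have $u_\eps=g+\vartheta(x,d_\Omega/\eps)(b-g)$. Let
$$v_\eps:=g(x_0)+\vartheta(x_0,d_\Omega/\eps)\big(b-g(x_0)\big).$$
In $B_{2r}(x_0)$ we have $|u_\eps-v_\eps|\le Cr$ and $|\nabla(u_\eps-v_\eps)|\le C+Cr\eps^{-1}\chi_{N_\eps}$. We apply \eqref{loc1} to $v_\eps$, \eqref{loc2} to $u_\eps-v_\eps$, and the triangle inequality for the seminorm. This gives
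$$\nu(B_r(x_0))\le\Big(\mathfrak c\big(\vartheta(x_0,\cdot);g(x_0),b\big)+C\sqrt r\Big)\,\HH\big(\partial\Omega\cap\overline{B_r(x_0)}\big).$$
By differentiation of measures and \eqref{cost},
$$\limsup_{\eps\to0^+}\FF_\eps(u_\eps)\le(c_\star+\eta)\Per(E,\Omega)+\int_{\partial\Omega}\big(\sigma(\tr u,g)+2\eta\big)\,d\HH.$$
A diagonal argument in $\eta$ completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{TH1} and Corollary~\ref{COR}}\label{S4}

In this section $\Omega$ is of class $C^2$ and \eqref{G} holds. In particular, $\GG$ is bounded. We set
$$D_u(\rho):=\frac12\int_{\Sph}\int_{\Omega\cap(\Omega-\rho\theta)}|u(x+\rho\theta)-u(x)|^2\,dx\,d\theta,$$
so that $\frac12u(\Omega,\Omega)=\int_0^\infty D_u(\rho)\,\rho^{-1-2s}\,d\rho$.

\subsection{Bounding the energy from below}
The idea is to compare each elementary energy with the minimum value $m$. First we check that a thin strip along $\partial\Omega$ can be neglected.

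\begin{lemma}\label{shrink}
For every $\rho>0$ and every measurable $F\subseteq\Omega$,
$$c_\star\Per(F,\Omega_\rho)+\GG(u_F)\ge m-C\rho.$$
\end{lemma}

\begin{proof}
Since $\GG$ is bounded, we may assume that $\rho$ is small and $\Per(F,\Omega_\rho)\le C$. Let $\Psi_t$ be the flow of a compactly supported $C^1$ vector field that agrees near $\partial\Omega$ with the gradient of the signed distance from $\partial\Omega$, pointing inward. Then $\Psi_\rho$ is a diffeomorphism of $\Omega$ onto $\Omega_\rho$, with $|D\Psi_\rho-{\rm Id}|\le C\rho$, and $\Psi_t(\Omega_\rho)\subseteq\Omega_\rho$ for $t\ge0$. Hence $F':=\Psi_\rho^{-1}(F\cap\Omega_\rho)$ satisfies
\begin{gather*}
\Per(F',\Omega)\le\Per(F,\Omega_\rho)+C\rho,\\
|F'\triangle F|\le|\Omega\setminus\Omega_\rho|+C\rho\Per(F,\Omega_\rho)\le C\rho.
\end{gather*}
The claim follows by testing the definition of $m$ with $F'$.
\end{proof}

From now on the energies $e_{r,\lambda}$ are taken in $V=\Omega$.

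\begin{lemma}\label{piece}
Let $A,B\subseteq\Omega$ be disjoint, $r\in(0,1)$, $\zeta\ge0$ and $\lambda:=\Phi(-\zeta/r)$. Then
$$c_\star\,e_{r,\lambda}(A,B)\ge rI(\lambda)\Big(m-\GG(u_{\Omega\setminus B})-C(r^s+\zeta)\Big).$$
\end{lemma}

\begin{proof}
We apply Lemma~\ref{pair} with $U:=\Omega_{r^s}$, and set $\mathsf p:=\bar e/(rI(\lambda))$. Since $s<1$, we have $L_r(U,\CC\Omega)\le Cr^2$. So, by \eqref{mills},
\begin{equation}\label{pp}
\mathsf p\le\frac{e_{r,\lambda}(A,B)}{rI(\lambda)}+Cr.
\end{equation}
For $y\in(0,1)$, let $F_y$ agree with $\{f<y\}$ in $U$ and with $\Omega\setminus B$ in $\Omega\setminus U$. By the coarea formula and \eqref{mills},
$$\int_0^1\Per(F_y,U)\,dy\le\mathsf p,\qquad\int_0^1|F_y\triangle(\Omega\setminus B)|\,dy\le\frac{C\bar e}\lambda\le C(r+\zeta)\,\mathsf p.$$
Averaging Lemma~\ref{shrink} over the sets $F_y$, we obtain
$$c_\star\mathsf p+C(r+\zeta)\,\mathsf p\ge m-\GG(u_{\Omega\setminus B})-Cr^s.$$
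If $c_\star\mathsf p\ge m-\inf\GG$, the claim follows directly from \eqref{pp}. Otherwise $\mathsf p\le C$, and it follows from the last inequality and \eqref{pp}.
\end{proof}

We now sum over the Gaussians of width less than $\delta$. We have
$$\int_0^\delta p_r(h)\,d\mu(r)=\frac{k(|h|/\delta)}{|h|^{n+2s}},\qquad k(t):=\frac1{\Gamma(s+n/2)}\int_{t^2/2}^\infty y^{s+n/2-1}e^{-y}\,dy.$$
The function $j:=k-\chi_{(0,1)}$ satisfies
\begin{equation}\label{j}
|j(t)|\le C\min\{t^{n+2s},e^{-t^2/4}\}.
\end{equation}
The short-range part of the energy is
$$\EE^\delta_\eps(u):=\alpha_\eps\int_0^\infty D_u(\rho)\,k(\rho/\delta)\,\rho^{-1-2s}\,d\rho+\frac1\eps\int_\Omega W(u)\,dx.$$

\begin{prop}\label{lower}
Let $\delta\in(0,1)$. There are numbers $c^\delta_\eps$ such that, for all small $\eps$ and every $u\in X$,
\begin{equation}\label{low}
\EE^\delta_\eps(u)\ge\frac{c^\delta_\eps}{c_\star}\big(m-\GG(u)\big)-C\alpha_\eps\delta^{1-s}-C\eps|\log\eps|^3,
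\end{equation}
and
\begin{equation}\label{ced}
\lim_{\eps\to0^+}\frac{c^\delta_\eps-c_\star\ell_\eps}{\alpha_\eps}=\kappa_\star-\Xi(\delta)+\int_0^\infty c_0\rho\,j(\rho/\delta)\,\rho^{-1-2s}\,d\rho.
\end{equation}
\end{prop}

\begin{proof}
On $\{-1<\tau<t<1,\ r>0\}$ we set
$$\zeta:=\eps\,\zeta_\gamma(\tau,t),\qquad\lambda:=\Phi(-\zeta/r),\qquad dM:=2\alpha_\eps\,d\tau\,dt\,d\mu(r).$$
By Lemma~\ref{split} and scaling,
\begin{equation}\label{Wsplit}
\int_{\{\tau<y<t\}}\lambda\,dM=\frac{W(y)}\eps.
\end{equation}
Let $d\widehat M:=rI(\lambda)\chi_{\{r<\delta\}}\,dM$, and let $c^\delta_\eps$ be the total mass of $\widehat M$.

\smallskip
\emph{Step 1: the measure $\widehat M$.} Since $rI(\lambda)=r\varphi(\zeta/r)$, we have $rI(\lambda)\zeta\le Cr^2$. Therefore
\begin{equation}\label{mom}
\int(r^s+\zeta)\,d\widehat M\le C\alpha_\eps\int_0^\delta r^{1+s}\,d\mu\le C\alpha_\eps\delta^{1-s}.
\end{equation}
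By \eqref{zeta}, the quantity $\alpha_\eps\int_0^1r\varphi(\zeta/r)\,d\mu(r)$ is at most $C(t-\tau)^{1-2s}$ if $s>1/2$, and at most $C(\ell_\eps+|\log(t-\tau)|)$ if $s=1/2$. Hence
\begin{equation}\label{marg}
\mbox{the marginals of $\widehat M$ in $\tau$ and in $t$ have density at most $C\ell_\eps$.}
\end{equation}
By \eqref{leg}, \eqref{Delta} and \eqref{Wsplit},
\begin{align*}
c^\delta_\eps&=\int_{\{r<\delta\}}\big(\psi_r(\zeta)+\lambda\zeta\big)\,dM\\
&=\Sigma(\delta/\eps)+\alpha_\eps\int_0^\infty\eps\Delta_\gamma(\rho/\eps)\,j(\rho/\delta)\,\rho^{-1-2s}\,d\rho-\int_{\{r>\delta\}}\lambda\zeta\,dM.
\end{align*}
The last term is $o(\alpha_\eps)$ by dominated convergence, because
$$\int_\delta^\infty\Phi(-\zeta/r)\,\zeta\,d\mu(r)\le C\delta^{1-2s}\min\{\zeta/\delta,1\}.$$
So \eqref{ced} follows from \eqref{Sig}, \eqref{Dlim} and \eqref{j}.

\smallskip
\emph{Step 2: proof of \eqref{low}.} Lemma~\ref{piece} involves the value of $\GG$ at $u^\tau:=u_{\{u>\tau\}}$, and not at $u$. To pay for the difference we set aside a small part of the potential. Let $\xi:=N\eps\ell_\eps$, with $N$ to be chosen, and let
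$$\eta(y):=\min\Big\{1,\frac\xi{1-|y|}\Big\},\qquad\hat\eta(\tau,t):=\max\{\eta(\tau),\eta(t)\}.$$
Then $\hat\eta(\tau,t)\ge\eta(y)$ for $y\in[\tau,t]$. Therefore \eqref{cake} and \eqref{Wsplit} give
$$\EE^\delta_\eps(u)\ge\int_{\{r<\delta\}}(1-\hat\eta)\,e_{r,\lambda}\big(\{u>t\}\cap\Omega,\{u\le\tau\}\cap\Omega\big)\,dM+\frac1\eps\int_\Omega\eta(u)W(u)\,dx.$$
Since $W(y)\ge c(1-|y|)^2$, the last term is at least
\begin{equation}\label{spare}
cN\ell_\eps\int_\Omega(1-|u|-\xi)\,dx.
\end{equation}
By Lemma~\ref{piece} and \eqref{G}, the first term is at least
$$\frac{c^\delta_\eps}{c_\star}\big(m-\GG(u)\big)-C\int\Big(\hat\eta+\|u-u^\tau\|_{L^1(\Omega)}+r^s+\zeta\Big)\,d\widehat M.$$
By \eqref{marg}, $\int\hat\eta\,d\widehat M\le C\ell_\eps\,\xi|\log\xi|$. Moreover $\int_{-1}^1|u-u^\tau|\,d\tau=2(1-u^2)$ at each point, so \eqref{marg} also gives
$$\int\|u-u^\tau\|_{L^1(\Omega)}\,d\widehat M\le C\ell_\eps\int_\Omega(1-|u|)\,dx,$$
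with $C$ independent of $N$. We fix $N$ so large that this term is absorbed by \eqref{spare}. Recalling \eqref{mom}, we obtain \eqref{low}.
\end{proof}

\subsection{The distance from a minimizing boundary}
Let $E\in\MM$ with $\Per(E,\Omega)>0$, and let $\Lambda':=2\Lambda/c_\star$. Then
\begin{equation}\label{almost}
\Per(E,\Omega)\le\Per(F,\Omega)+\Lambda'|E\triangle F|\qquad\mbox{for every }F\subseteq\Omega.
\end{equation}
Let $S\subseteq\overline\Omega$ be the support of the perimeter measure of $E$ in $\Omega$. Up to a null set, $E$ is a union of connected components of $\Omega\setminus S$. We set $d:=\dist(\cdot,S)$ in $E$ and $d:=-\dist(\cdot,S)$ in $\Omega\setminus E$. This function is locally Lipschitz in $\Omega$, with $|\nabla d|=1$ almost everywhere.

The next lemma is an estimate of Heintze--Karcher type. The comparison argument in Step 2 is classical; see \cite{CCo,MoS}.

\begin{lemma}\label{tube}
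For all $\rho>0$ and small $\eps$,
\begin{equation}\label{t1}
\frac1\eps\int_{\Omega\setminus\Omega_\rho}\frac{dx}{(1+|d|/\eps)^2}\le C(\rho+\eps|\log\eps|),\qquad\int_\Omega\frac{dx}{1+|d|/\eps}\le C\eps|\log\eps|.
\end{equation}
Moreover, if $w$ is a Borel function with $0\le w(z)\le\kappa(1+|z|)^{-2}$, then
\begin{equation}\label{t2}
\frac1\eps\int_\Omega w(d/\eps)\,dx\le\Per(E,\Omega)\int_\R w\,dz+C\kappa\,\eps|\log\eps|.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: volume bounds.} Let $x\in S$ and $V(r):=|E\cap B_r(x)|>0$. We use \eqref{almost} with $F=E\setminus B_r(x)$, and the Sobolev inequality in $\Omega$. This gives $V^{1-1/n}\le C(V'+V)$, so $V(r)\ge cr^n$ for small $r$. The same holds for $\Omega\setminus E$. The relative isoperimetric inequality in $\Omega\cap B_r(x)$ then yields
\begin{equation}\label{dens}
\Per(E,\Omega\cap B_r(x))\ge cr^{n-1}\qquad\mbox{for $x\in S$ and small $r$.}
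\end{equation}
Lemma~\ref{shrink} with $F=E$ shows that $\Per(E,\Omega\setminus\Omega_\rho)\le C\rho$. So, for small $z$, there are at most $C(\rho+z)z^{1-n}$ disjoint balls of radius $z$ centered in $S\setminus\Omega_{\rho+z}$. Tripling the balls of a maximal family, we find
\begin{equation}\label{vol}
\big|\{x\in\Omega\setminus\Omega_\rho:|d(x)|<z\}\big|\le Cz(\rho+z).
\end{equation}
This is trivial if $z$ is not small. Taking $\rho={\rm diam}\,\Omega$ we also get $|\{|d|<z\}|\le Cz$. A dyadic decomposition in $|d|$ now proves \eqref{t1}.

By \eqref{dens}, $S$ coincides with $\partial^*E\cap\Omega$ up to an $\HH$-null set. A compact rectifiable set that satisfies a lower density bound such as \eqref{dens} has Minkowski content equal to its area \cite[Theorem 2.104]{AFP}. Hence $\limsup_{z\to0}z^{-1}|\{|d|<z\}|\le2\Per(E,\Omega)$. Each of the two sides contributes at least $\Per(E,\Omega)$, by the lower semicontinuity of the total variation applied to $\min\{d_\pm/z,1\}$. Therefore
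\begin{equation}\label{one}
\lim_{z\to0^+}z^{-1}|\{0<d<z\}|=\Per(E,\Omega).
\end{equation}

\smallskip
\emph{Step 2: $\Delta d\le\Lambda'$ in $O:=\{x\in\Omega:0<d(x)<d_\Omega(x)\}$.} It suffices to prove this in the viscosity sense, which for the Laplacian is equivalent to the distributional one. Let a smooth function $\phi$ touch $d$ from below at $x_0\in O$, and let $y_0\in S$ be a nearest point. Then $y_0\in\Omega$, and $\phi\le|\cdot-y_0|$ with equality at $x_0$. So $\nu:=\nabla\phi(x_0)$ is the unit vector pointing from $y_0$ to $x_0$, and $\partial_{\nu\nu}\phi(x_0)\le0$.

The function $\tilde\phi(y):=\phi(y+x_0-y_0)-d(x_0)$ satisfies $\tilde\phi\le\dist(\cdot,S)$ near $y_0$. Thus, near $y_0$, the smooth domain $\{\tilde\phi>0\}$ does not meet $S$. It meets the segment $(y_0,x_0)$, so it is contained in $E$. We claim that
\begin{equation}\label{curv}
{\rm div}\big(\nabla\tilde\phi/|\nabla\tilde\phi|\big)(y_0)\le\Lambda'.
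\end{equation}
If not, let $\hat\phi:=\tilde\phi-|y-y_0|^4$, and let $Z$ be the part of $\{\hat\phi>-\eta\}\setminus E$ near $y_0$. For small $\eta>0$, the set $Z$ lies in a small ball around $y_0$, and $|Z|>0$ because $y_0\in S$. For almost every such $\eta$, the divergence theorem gives
$$\Lambda'|Z|<\int_Z{\rm div}\frac{\nabla\hat\phi}{|\nabla\hat\phi|}\,dy\le\Per(E,\Omega)-\Per(E\cup Z,\Omega),$$
which contradicts \eqref{almost}. Now \eqref{curv} and $\partial_{\nu\nu}\phi(x_0)\le0$ give $\Delta\phi(x_0)\le\Lambda'$.

\smallskip
\emph{Step 3: proof of \eqref{t2}.} Let $\xi\ge0$ and $\chi\ge0$ be Lipschitz functions on $[0,\infty)$ that vanish at $0$, with $\chi$ nondecreasing. We test the inequality of Step 2 with $\xi(d)\,\chi(d_\Omega-d)$, which vanishes on $\partial O$. Since $\nabla d\cdot\nabla(d_\Omega-d)\le0$, the term containing $\chi'$ can be dropped. Letting $\chi$ increase to $1$ on $(0,\infty)$, we find
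$$\int_O(\xi'+\Lambda'\xi)(d)\,dx\ge0.$$
Let $L:={\rm diam}\,\Omega$ and $\eta>0$. On $[0,L]$ we choose
$$\xi(z):=e^{-\Lambda'z}\min\{z/\eta,1\}\int_z^Lw(y/\eps)\,e^{\Lambda'y}\,dy.$$
We get
$$\int_O\min\{d/\eta,1\}\,w(d/\eps)\,dx\le\frac{|\{0<d<\eta\}|}\eta\int_0^Lw(y/\eps)\,e^{\Lambda'y}\,dy.$$
Now we let $\eta\to0$ and use \eqref{one}. Since $e^{\Lambda'y}\le1+Cy$ in $[0,L]$,
$$\frac1\eps\int_Ow(d/\eps)\,dx\le\Per(E,\Omega)\int_0^\infty w\,dz+C\kappa\,\eps|\log\eps|.$$
The same argument applies to $\Omega\setminus E$. It remains to consider the set $\{d_\Omega\le|d|\}$. By \eqref{vol} we have $|\{d_\Omega\le|d|<z\}|\le Cz^2$, so this set contributes at most $C\kappa\eps^{-1}\int_0^Lz(1+z/\eps)^{-2}\,dz\le C\kappa\,\eps|\log\eps|$.
\end{proof}

\subsection{Bounding the energy from above}
Let $E\in\MM$. If $\Per(E,\Omega)>0$, we extend $d$ to a neighborhood $\Omega^{\delta_0}$ by even reflection across $\partial\Omega$. The reflection is bi-Lipschitz, so $|\nabla d|\le C$. In $\Omega^{\delta_0}$ we set
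$$\tilde u_\eps:=\gamma(d/\eps),\qquad\tilde u:={\rm sign}\,d.$$
If $\Per(E,\Omega)=0$, we let $\tilde u_\eps=\tilde u$ be the constant value of $u_E$ in $\Omega$. For $\rho<\delta_0$ let
$$D^{\rm ext}_u(\rho):=\int_{\Sph}\int_{\Omega\setminus(\Omega-\rho\theta)}|u(x+\rho\theta)-u(x)|^2\,dx\,d\theta.$$

\begin{prop}\label{upper}
For $\rho<\delta_0$ and small $\eps$,
\begin{align}
D_{\tilde u_\eps}(\rho)&\le\Per(E,\Omega)\,\eps\Delta_\gamma(\rho/\eps)+C\rho^2+C\rho\min\{\rho,\eps\}|\log\eps|,\label{u1}\\
D^{\rm ext}_{\tilde u_\eps}(\rho)&\le C\rho^2+C\rho\min\{\rho,\eps\}|\log\eps|.\label{u2}
\end{align}
Moreover,
\begin{equation}\label{u3}
\frac1\eps\int_\Omega W(\tilde u_\eps)\le\Per(E,\Omega)\int_\R W(\gamma)+C\eps|\log\eps|,\qquad\|\tilde u_\eps-u_E\|_{L^1(\Omega)}\le C\eps|\log\eps|.
\end{equation}
\end{prop}

\begin{proof}
We may assume $\Per(E,\Omega)>0$. Then \eqref{u3} follows from \eqref{decay} and Lemma~\ref{tube}.

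If $x\in\Omega_\rho$, the segment $[x,x+\rho\theta]$ lies in $\Omega$. By Lemma~\ref{crofton} and \eqref{t2}, these points contribute to $D_{\tilde u_\eps}(\rho)$ at most
$$\int_\Omega w_{\rho/\eps}(d/\eps)\,dx\le\Per(E,\Omega)\,\eps\Delta_\gamma(\rho/\eps)+C\rho\min\{\rho,\eps\}|\log\eps|.$$
They do not contribute to $D^{\rm ext}_{\tilde u_\eps}(\rho)$.

If $x\in\Omega\setminus\Omega_\rho$, the segment lies in $N:=\Omega^\rho\setminus\Omega_{2\rho}$. By \eqref{decay}, \eqref{t1} and reflection, $\int_N|\nabla\tilde u_\eps|\le C(\rho+\eps|\log\eps|)$. Also, $|\tilde u_\eps(x+\rho\theta)-\tilde u_\eps(x)|\le C\min\{\rho/\eps,1\}$. Hence
$$\int_{\Omega\setminus\Omega_\rho}|\tilde u_\eps(x+\rho\theta)-\tilde u_\eps(x)|^2\,dx\le C\min\{\rho/\eps,1\}\,\rho\,(\rho+\eps|\log\eps|).$$
This proves \eqref{u1} and \eqref{u2}.
\end{proof}

Letting $\eps\to0$ in \eqref{u2}, we get $D^{\rm ext}_{\tilde u}(\rho)\le C\rho^2$. In particular,
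\begin{equation}\label{extfin}
\tilde u(\Omega,\Omega^{\delta_0}\setminus\Omega)<\infty.
\end{equation}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem~\ref{TH1}]
\emph{Existence of $\RR(E)$.} Let $E\in\MM$, and let $\RR_\delta(E)$ be the expression in square brackets in \eqref{R}. We set
$$Z(\rho):=c_0\,\rho\Per(E,\Omega)-D_{u_E}(\rho).$$
Letting $\eps\to0$ in \eqref{u1}, we obtain $Z(\rho)\ge-C\rho^2$ for $\rho<\delta_0$. The same bound holds for $\rho\ge\delta_0$, since $D_{u_E}$ is bounded. On the other hand, we apply Lemma~\ref{piece} with $A=E$, $B=\Omega\setminus E$ and $\zeta=0$. Writing $p_r(\rho)$ for the radial profile of $p_r$, this gives
$$\int_0^\infty Z(\rho)\,p_r(\rho)\,\rho^{n-1}\,d\rho=4\varphi(0)\,r\Per(E,\Omega)-4L_r(E,\Omega\setminus E)\le Cr^{1+s}.$$
We integrate in $d\mu(r)$ over $(0,1)$, applying Tonelli's Theorem to $Z+C\rho^2\ge0$. Since $k\ge c>0$ in $(0,1)$, we conclude that
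\begin{equation}\label{Zint}
\int_0^1|Z(\rho)|\,\rho^{-1-2s}\,d\rho<\infty.
\end{equation}
Now $\RR_\delta(E)=\RR_1(E)-\int_\delta^1Z(\rho)\rho^{-1-2s}\,d\rho$, so $\RR(E)$ exists and is finite.

\smallskip
\emph{Proof of (i).} We may pass to a sequence along which $\FF^{(2)}_\eps(u_\eps)\le C$. Then $\limsup(\FF_\eps(u_\eps)+\GG(u_\eps))\le m$, because $\alpha_\eps/\ell_\eps\to0$. So $u|_\Omega=u_E$ for some $E$, and Proposition~\ref{first} shows that $E\in\MM$. In particular, $m-\GG(u_\eps)\to c_\star\Per(E,\Omega)$. By \eqref{low},
\begin{align*}
\FF^{(2)}_\eps(u_\eps)\ge{}&\frac{c^\delta_\eps-c_\star\ell_\eps}{\alpha_\eps}\cdot\frac{m-\GG(u_\eps)}{c_\star}+\int_0^\infty D_{u_\eps}(\rho)\,\big(1-k(\rho/\delta)\big)\,\rho^{-1-2s}\,d\rho\\
&+u_\eps(\Omega,\CC\Omega)-C\delta^{1-s}-C\eps^{2-2s}|\log\eps|^3.
\end{align*}
The kernel $(1-k(|h|/\delta))|h|^{-n-2s}$ is bounded, so the integral passes to the limit. Moreover, for each $N$, the functions $u_\eps(x)-u_\eps(y)$ converge weakly in $L^2$ of the finite measure $\min\{|x-y|^{-n-2s},N\}\,dx\,dy$ on $\Omega\times\CC\Omega$. Hence $\liminf u_\eps(\Omega,\CC\Omega)\ge u(\Omega,\CC\Omega)$. Using \eqref{ced} and $1-k=\chi_{[1,\infty)}-j$, we obtain
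\begin{align*}
\liminf_{\eps\to0^+}\FF^{(2)}_\eps(u_\eps)\ge{}&\RR_\delta(E)+\kappa_\star\Per(E,\Omega)+u(\Omega,\CC\Omega)\\
&+\int_0^\infty Z(\rho)\,j(\rho/\delta)\,\rho^{-1-2s}\,d\rho-C\delta^{1-s}.
\end{align*}
As $\delta\to0$, the last integral tends to $0$ by \eqref{j}, \eqref{Zint} and dominated convergence. This proves (i).

\smallskip
\emph{Proof of (ii).} We may assume that $u|_\Omega=u_E$ with $E\in\MM$. For $\delta<\delta_0$, let
$$u^\delta_\eps:=\tilde u_\eps\ \mbox{ in }\Omega^\delta,\qquad u^\delta_\eps:=u\ \mbox{ in }\CC\Omega^\delta.$$
By Proposition~\ref{upper}, the potential and the interactions at distance less than $\delta$ contribute to $\ell_\eps\FF_\eps(u^\delta_\eps)$ at most
$$\Per(E,\Omega)\,\Sigma(\delta/\eps)+C\alpha_\eps\delta^{2-2s}+C\eps|\log\eps|^2.$$
The remaining interactions, divided by $\alpha_\eps$, converge by dominated convergence. Their limit is at most
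$$\int_\delta^\infty D_{u_E}(\rho)\,\rho^{-1-2s}\,d\rho+\tilde u(\Omega,\Omega^\delta\setminus\Omega)+u(\Omega,\CC\Omega).$$
By \eqref{u3}, $m-\GG(u^\delta_\eps)=c_\star\Per(E,\Omega)+O(\eps|\log\eps|)$. Recalling \eqref{Sig}, we find
\begin{align*}
\limsup_{\eps\to0^+}\FF^{(2)}_\eps(u^\delta_\eps)\le{}&\RR_\delta(E)+\kappa_\star\Per(E,\Omega)+u(\Omega,\CC\Omega)\\
&+\tilde u(\Omega,\Omega^\delta\setminus\Omega)+C\delta^{2-2s}.
\end{align*}
The last two terms tend to $0$ with $\delta$, by \eqref{extfin}. We conclude by letting $\delta=\delta(\eps)$ tend to $0$ slowly enough.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{COR}]
For each $y\in\CC\Omega$,
$$\min_{|t|\le1}\Big((1-t)^2\,\Pi_E(y)+(1+t)^2\,\Pi_{\Omega\setminus E}(y)\Big)=\frac{4\,\Pi_E(y)\,\Pi_{\Omega\setminus E}(y)}{\Pi_\Omega(y)}.$$
So $\overline\RR(E)$ is the minimum of $\FF^{(2)}$ among the functions equal to $u_E$ in $\Omega$. It is finite by \eqref{extfin}. Almost minimizers have bounded energy, so they are precompact in $L^1(\Omega)$ by \cite[Theorem 1.3]{SV}. They are also weakly$^*$ precompact in $L^\infty(\CC\Omega)$. Thus the first two claims follow from (i) and (ii) in Theorem~\ref{TH1}.

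For the mass constraint we take $\GG(u):=\Lambda|\int_\Omega u-M|$. If $\Lambda$ is large, every set in $\MM$ satisfies the constraint. Otherwise there would be minimizers $E_i$, with $\Lambda_i\to\infty$ and nonzero mass errors $\eta_i$. They have bounded perimeter, so a subsequence converges to a set $E$ that satisfies the constraint. Choose $Y\in C^\infty_c(\Omega,\R^n)$ with $\int_E{\rm div}\,Y\ne0$. The flow of $Y$ restores the mass of $E_i$ in time $O(|\eta_i|)$, and changes its perimeter by $O(|\eta_i|)$. This contradicts the minimality of $E_i$ for large $i$.

Hence $m$ and $\MM$ are those of the constrained problem, and (i) applies. It remains to adjust the mass of the recovery sequence. By \eqref{u3}, the function $(1-\theta)u^\delta_\eps\pm\theta$ has mass $M$ for a suitable sign and some $0\le\theta\le C\eps|\log\eps|$. This change does not increase the interaction energy. Since $|W'(t)|\le C(1-|t|)$, it increases $\eps^{-1}\int_\Omega W$ by at most $C\eps|\log\eps|^2=o(\alpha_\eps)$.
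\end{proof}

\begin{rem}\label{sharp}
Let $E\subset\subset\Omega$ be a nonempty smooth open set, and let $\GG(u):=\Lambda\|u-u_E\|_{L^1(\Omega)}$. Extending the normal of $\partial E$ to a smooth field of length at most $1$ and using the divergence theorem, one sees that $\MM=\{E\}$ for large $\Lambda$. If $s>1/2$, then
$$\overline\RR(E)\le\FF^{(2)}(u_E)=2\int_{\R^n}\frac{|E\triangle(E+h)|-\int_{\partial E}|h\cdot\nu|\,d\HH}{|h|^{n+2s}}\,dh<0,$$
where $\nu$ is the unit normal. Indeed, the numerator is nonpositive, and it is negative for large $|h|$. If $s=1/2$, dilating $E$ and $\Omega$ by a factor $t$ changes $\overline\RR(E)$ into $t^{n-1}\big(\overline\RR(E)+c_0\Per(E,\Omega)\log t\big)$, which vanishes for only one value of $t$. So the order $\alpha_\eps/\ell_\eps$ in \eqref{exp} cannot be improved for any $s\in[1/2,1)$.
\end{rem}

\end{document}
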